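# The Secrecy Capacity of the Wiretap Channel With Memory-Limited Receivers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A discrete memoryless wiretap channel is considered in which both receivers process a long transmission in one pass, and the legitimate decoder has only a fraction $\kappa$ of the wiretapper's memory. The legitimate parties may use a key, but it is disclosed to the wiretapper when the transmission ends. We give a single-letter formula for the secrecy capacity, for every channel and every $\kappa\in[0,1]$. It equals the Csiszár–Körner capacity at $\kappa=0$, and it equals the full capacity of the main channel once $\kappa$ reaches a strong data processing constant of the wiretap channel. We then remove the key altogether. For $0<\kappa<1$, the keyless capacity is positive if and only if the main channel is not a degraded version of the wiretap channel. Thus, unconditional one-way secrecy is possible even against a wiretapper who has both a less noisy channel and more memory. To send one bit past a wiretapper with $s$ bits of memory, the legitimate parties need only $O(\log s)$ bits.

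**Index Terms:** wiretap channel, Shannon's cipher system, bounded storage, information bottleneck, less noisy channels.

## 1 Introduction

Wyner [1] showed that noise can take the place of the key in Shannon's cipher system. If the wiretapper sees a degraded version of the legitimate output, then a randomized coset code conveys messages secretly at a positive rate. Csiszár and Körner [2] found the secrecy capacity $C_s$ of a general channel, and showed that it vanishes exactly when the wiretap channel is less noisy than the main channel. Yamamoto [3] added a key and a distortion criterion, and Merhav [4] added side information at both receivers. In all of these results, secrecy is paid for either by a physical advantage or by key bits that remain secret forever. Neither is easy to guarantee, since the wiretapper may have the better receiver, and keys leak.

These models allow both receivers to record the entire transmission. Maurer [5] proposed to bound the adversary's storage instead. Secrecy can then survive a later disclosure of the key [6]–[8], an idea developed further as forward-secure storage and incompressible encryption [9], [10]. With interaction, parties with little memory can even agree on a key in the presence of an adversary with much more [11]. This literature deals mainly with noiseless links. On the wiretap side, [12] treats a noiseless link and a wiretapper who keeps a limited number of bits, and [13] treats finite-state decoders facing an unlimited wiretapper. Ishai, Korb, Lou and Sahai [14] (see also [15]) went beyond the condition of [2] in another way: assuming program obfuscation, they obtained computational secrecy whenever the main channel is not degraded. To our knowledge, no capacity theorem is known for a noisy wiretap channel in which both receivers have limited memory.

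In this paper, we prove such a theorem. The decoder has $\kappa$ times as much memory as the wiretapper, and the key is temporary: it is handed to the wiretapper after the transmission. Our first result is a single-letter formula for the secrecy capacity as a function of $\kappa$, with no ordering assumed between the two channels. The optimal wiretapper turns out to be a Wyner–Ziv encoder of her own observations, and the optimal code is a convolutional version of Wyner's coset code.

Our second result concerns systems with no key at all. The less noisy condition of [2] is then no longer an obstacle. Secrecy at a positive rate is possible unless the wiretapper can simulate the legitimate channel. This is the criterion of [14], obtained here without any computational assumption.

The paper is organized as follows. Section 2 defines the model and states the two theorems. Section 3 works out consequences and examples. Sections 4 and 5 prove the converse and direct parts of the first theorem, and Section 6 proves the second.

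## 2 Problem Formulation and Main Results

Random variables are denoted by capital letters, their values by lower case letters, and their alphabets by calligraphic letters. We write $X^n=(X_1,\ldots,X_n)$, and $X_J$ for the components indexed by a set $J$. A Markov chain is denoted by $A\ominus B\ominus C$, total variation distance by $\|P-P'\|$, and the binary entropy function by $h$. Logarithms are to base 2.

The channel $P_{YZ|X}$ is memoryless, with finite alphabets. The legitimate decoder observes $Y$ and the wiretapper observes $Z$. The capacity of $P_{Y|X}$ is denoted by $C_Y$. The main channel is called *degraded* if $P_{Y|X}$ is a cascade of $P_{Z|X}$ with some channel from $\mathcal Z$ to $\mathcal Y$.

A *temporary key* $K$ is a finite random variable, of any length, that is independent of the message $M\in\{0,1\}^k$. The encoder is a stochastic map from $(M,K)$ to $X^n$.

A *decoder with memory $m$* has a state $B_t\in\{0,1\}^m$, with $B_0$ fixed. At time $t$, it computes from $(B_{t-1},Y_t,K)$ the state $B_t$ and the next $k_t$ bits of its estimate $\hat M$. The numbers $k_t\ge0$ are part of the code and sum to $k$.

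A *wiretapper with memory $s$* has a state $V_t\in\{0,1\}^s$, with $V_0$ fixed. The state $V_t$ is a randomized function of $(V_{t-1},Z_t)$. For both receivers, the update rules may depend on $t$ and may be of any computational complexity.

An $(n,k,m,s,\epsilon)$ *code* consists of a key distribution, an encoder, and a decoder with memory $m$, such that:

1. For every message $\mu$, $\Pr\{\hat M\ne\mu\mid M=\mu\}\le\epsilon$.
2. For every wiretapper with memory $s$ and all messages $\mu,\mu'$,
$$\|P_{V_nK|M=\mu}-P_{V_nK|M=\mu'}\|\le\epsilon .$$

The second requirement is semantic security after disclosure of the key. The wiretapper may be designed for the particular pair $\mu,\mu'$, and she may stop listening at any time.

A rate $R$ is *achievable at memory ratio $\kappa$* if there is a sequence of codes with
$$s\to\infty,\qquad n/s\to\infty,\qquad \epsilon\to0,\qquad \limsup m/s\le\kappa,\qquad \liminf k/n\ge R .$$
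Let $C(\kappa)$ be the supremum of the achievable rates. Let $C_0(\kappa)$ be the same supremum over *keyless* codes, in which $K$ is constant.

Let $P=P_{TUX}$ satisfy $T\ominus U\ominus X$, and let $Q=Q_{\hat Z|Z}$ be a test channel applied to $Z$, all alphabets being finite. Define
$$F_\kappa(P,Q)=I(U;Y|T)-I(U;\hat Z|T)+\kappa\,[\,I(T;Y)+I(Z;\hat Z|T)\,].\tag{1}$$

**Theorem 1.** *For every channel and every $\kappa\in[0,1]$,*
$$C(\kappa)=\sup_P\inf_QF_\kappa(P,Q)=\inf_Q\sup_PF_\kappa(P,Q).$$

**Theorem 2.** *Let $0<\kappa<1$.*

*(a) If the main channel is degraded, then $C_0(\kappa)=0$.*

*(b) If it is not degraded, there is a constant $a$, depending only on the channel, with the following property. For all $s\ge1$ and $0<\epsilon<1/2$, there is a keyless $(n,1,m,s,\epsilon)$ code with $n\le(s/\epsilon)^a$ and $m\le a\log(s/\epsilon)$. Its encoder also uses at most $m$ bits of memory.*

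*(c) If it is not degraded, then*
$$C_0(\kappa)\ge\frac{\kappa}{1+2\kappa}\,C_Y>0 .$$

**Discussion.** At $\kappa=0$, the best test channel is $\hat Z=Z$, and Theorem 1 reduces to the formula of [2].

To interpret (1), take $T$ constant and consider a window of $L$ channel uses. The wiretapper can store a description $\hat Z^L$ of this window if $L\,I(Z;\hat Z)\le s$. The decoder's advantage over this description is $L[I(U;Y)-I(U;\hat Z)]$ bits, plus the $m=\kappa s$ bits that it brought into the window. Dividing by the largest admissible $L$ gives (1). The variable $T$ represents an additional code layer, which is protected by the memory limit alone. The tradeoff between $I(U;\hat Z)$ and $I(Z;\hat Z)$ is the information bottleneck that also governs relays ignorant of the codebook [16].

For fixed $Q$, it suffices to take $|\mathcal T|\le|\mathcal X|$ and $|\mathcal U|\le|\mathcal X|^2$ (Lemma 1). For fixed $P$, the support lemma allows $|\hat{\mathcal Z}|\le|\mathcal Z|$. The two expressions in Theorem 1 therefore give computable approximations to $C(\kappa)$ from both sides.

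In the setting of [4] with no key, full equivocation at distortion $D$ and bandwidth expansion $\lambda$ requires $R_{\rm WZ}(D)\le\lambda C_s$, where $R_{\rm WZ}$ is the Wyner–Ziv function [17]. Our codes protect every message, so they can carry the output of a Wyner–Ziv code applied to short source blocks, with the decoder reading its side information block by block. Hence $R_{\rm WZ}(D)<\lambda C(\kappa)$ suffices for full secrecy in the present model, whatever side information the wiretapper has.

The key used in the direct part of Theorem 1 is long, and we have not tried to shorten it. For keyless codes, Theorem 1 is only an upper bound. Theorem 2 decides when $C_0(\kappa)$ is positive, but its exact value remains open.

## 3 Consequences and Examples

We examine four aspects of the two theorems.

**1. Secrecy at full rate.** Clearly $C(\kappa)\le C_Y$. Let $X$ achieve $C_Y$, and let
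$$\eta=\sup_Q\frac{I(X;\hat Z)}{I(Z;\hat Z)}$$
be the strong data processing constant [18]. Taking $T$ constant and $U=X$ in (1) shows that
$$C(\kappa)=C_Y\qquad\text{for all }\kappa\ge\eta .$$
If all entries of $P_{Z|X}$ are positive, then $\eta<1$. Secrecy then costs no rate at all, even against a wiretapper who has more memory than the decoder and eventually learns the key.

**2. A noiseless wiretapper.** The choice $T=U=X$ gives $C(\kappa)\ge\kappa C_Y$ for every wiretap channel, including $Z=X$. If $X=Y=Z$, the test channel $\hat Z=Z$ gives $F_\kappa=\kappa H(X)$. So for a clean channel, $C(\kappa)=\kappa\log|\mathcal X|$.

**3. Binary symmetric channels.** Let the main and wiretap channels have crossover probabilities $p,q<1/2$, in either order. Write $q*x=q(1-x)+x(1-q)$. Then
$$C(\kappa)=\min_{0\le x\le1/2:\ q*x\ge p}\big\{h(q*x)-h(p)+\kappa[1-h(x)]\big\}.\tag{2}$$

To prove this, first expand (1), for a general channel, as
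$$F_\kappa=\kappa[H(Y)-H(\hat Z|Z)]+(1-\kappa)[H(Y|T)-H(\hat Z|T)]+[H(\hat Z|U)-H(Y|U)].\tag{3}$$
For the upper bound, let $Q$ be binary symmetric with crossover probability $x$, where $q*x\ge p$. Then $\hat Z$ is distributed as $Y$ followed by a binary symmetric channel. Hence the three brackets in (3) are at most $1-h(x)$, $0$ and $h(q*x)-h(p)$, respectively.

For the lower bound, fix any $Q$, let $X$ be uniform, and define $x$ by $H(Z|\hat Z)=h(x)$. Mrs. Gerber's lemma [19] gives $H(X|\hat Z)\ge h(q*x)$. If $q*x\ge p$, then $U=X$ with constant $T$ yields at least the expression in braces. Otherwise, $T=U=X$ yields at least $\kappa[1-h(p)+h(q*x)-h(x)]$. This is non-increasing in $x$, and it equals the expression in braces at the point where $q*x=p$. This proves (2).

Here $\eta=(1-2q)^2$ [18]. For example, if $p=q=0.3$, then $C_s=0$, whereas $C(\kappa)=C_Y$ for all $\kappa\ge0.16$.

**4. A less noisy wiretapper and no key.** The choice $\hat Z=Z$ gives $C(\kappa)\le C_s+\kappa(C_Y+\log|\mathcal Z|)$. So if $C_s=0$ and the main channel is not degraded, the two theorems determine the order of the keyless capacity:
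$$\tfrac13\kappa C_Y\le C_0(\kappa)\le\kappa(C_Y+\log|\mathcal Z|).$$
For a binary symmetric main channel with crossover probability $p$ and a wiretap channel with erasure probability $e$, this is the range $2p<e\le4p(1-p)$ [20]. With $p=0.1$ and $e=0.3$, the wiretapper's channel has capacity $0.7$ and the decoder's about $0.53$. Nevertheless, the keyless secrecy capacity is positive for every $\kappa>0$.

## 4 Proof of the Converse Part of Theorem 1

We first show that the two expressions in the theorem agree.

**Lemma 1.** *We have $\sup_P\inf_QF_\kappa=\inf_Q\sup_PF_\kappa$. On the right, one may restrict to $|\mathcal T|\le|\mathcal X|$, $|\mathcal U|\le|\mathcal X|^2$, and to $Q$ with positive entries.*

*Proof.* Fix $Q$. In (3), the first bracket depends only on $P_X$, and the other two are averages of functions of $P_{X|T}$ and $P_{X|U}$. Apply the support lemma to $T$, and then to $U$ for each value of $T$. This gives the cardinality bounds. Let $\mathcal P$ be the resulting compact set. Since $F_\kappa$ is jointly continuous for fixed alphabets, positive $Q$ suffice.

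The modulus of continuity of a conditional entropy does not depend on the alphabet of the conditioning variable. In (1), $Q$ enters only through $H(U|\hat Z,T)$ and $H(Z|\hat Z,T)$. So the functions $F_\kappa(\cdot,Q)$ are equicontinuous on $\mathcal P$.

Let $c<\inf_Q\sup_PF_\kappa$. By equicontinuity, there are finitely many $P_i\in\mathcal P$ with $\max_iF_\kappa(P_i,Q)>c$ for every $Q$. The vectors $(F_\kappa(P_i,Q))_i$ form a convex set, because one may choose at random between two test channels and include the choice in $\hat Z$. Separating this set from the orthant $\{x:\ x_i<c\ \text{for all }i\}$ gives a probability vector $\theta$ such that
$$\sum_i\theta_iF_\kappa(P_i,Q)\ge c\qquad\text{for all }Q.$$
Let $P$ be the $\theta$-mixture of the $P_i$, with the index $i$ included in $T$ and in $U$. By (3) and the concavity of $H(Y)$, we have $F_\kappa(P,Q)\ge c$ for all $Q$. The reverse inequality is trivial. ∎

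Fix a positive $Q$, and put $\bar F=\sup_PF_\kappa(P,Q)$. Choose $\gamma\ge1$ such that all entries of $Q$ are at least $2^{-\gamma}$. Let $\hat Z^n$ be obtained from $Z^n$ by applying $Q$ memorylessly. We must show that no rate above $\bar F$ is achievable.

**Lemma 2.** *For any joint distribution of $(M,K,X^L)$, with $X^L$ sent through the memoryless channel,*
$$I(M;Y^L|K)-I(M;\hat Z^L|K)+\kappa I(Z^L;\hat Z^L|K)\le L\bar F .$$

*Proof.* We may fix the value of $K$. The left side is then
$$\kappa[H(Y^L)-H(\hat Z^L|Z^L)]+(1-\kappa)[H(Y^L)-H(\hat Z^L)]+[H(\hat Z^L|M)-H(Y^L|M)].$$
As in [2], let $T_i=(Y^{i-1},\hat Z_{i+1}^L)$ and $U_i=(M,T_i)$, so that $T_i\ominus U_i\ominus X_i\ominus(Y_i,Z_i)$. The last two brackets telescope into
$$\sum_i[H(Y_i|T_i)-H(\hat Z_i|T_i)]\qquad\text{and}\qquad\sum_i[H(\hat Z_i|U_i)-H(Y_i|U_i)].$$
The first is at most $\sum_i[H(Y_i)-H(\hat Z_i|Z_i)]$. Now apply (3) to each $i$. ∎

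Consider a sequence of codes as in the definition of achievability, and let $M$ be uniform. Fix $\delta\in(0,1/4)$. For an interval $J$ of times, define
$$\imath_J=\log\frac{Q(\hat Z_J|Z_J)}{P(\hat Z_J|K)},\qquad c_J=\mathbb E[\imath_J\mid X^n,K].$$
The quantity $c_J$ is an average of divergences, so it is non-negative. Appending one time instant to $J$ changes it by at most $\gamma$.

The next lemma says that about $c_J$ bits suffice to store $\hat Z_J$, although the wiretapper does not yet know $K$. It uses the exponential representation of [21] and the rank estimate of [22], which we rederive.

**Lemma 3.** *Let $|J|\le s/\delta$. There is a random variable $\Xi$, independent of $(M,K,X^n,Y^n,Z^n)$, such that $\hat Z_J$ can be realized as a function of $(Z_J,\Xi)$ and the following holds. For each value of $\Xi$ there is a wiretapper with memory $s$, with final state $V$, and there is an estimator of $\hat Z_J$ based on $(V,\Xi,K)$, such that*
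$$\Pr\{\text{the estimate is wrong and }c_J\le(1-\delta)s\}=o(1)$$
*as $s\to\infty$, uniformly in $J$ and in the code.*

*Proof.* Split $J$ into $N$ sub-blocks of length $\ell$, the last possibly shorter. Within this proof, the index $j$ refers to sub-blocks. Put $\rho=1+\ell\ln|\hat{\mathcal Z}|$. Choose the constant $\ell$ so large that $N\log(2\rho)\le\delta s/8$ for all large $s$.

For each $j$ and each word $w$ over $\hat{\mathcal Z}$ of the appropriate length, let $\Xi$ contain a unit exponential variable $E_j(w)$ and a uniform binary vector $f_j(w)$ of length $s-\lceil\ell\log|\mathcal Z|\rceil$. All of these are independent. The wiretapper buffers $Z_j$ and computes
$$\hat Z_j=\arg\min_w\frac{E_j(w)}{Q_j(w)},\qquad Q_j=Q(\cdot|Z_j).$$
This word has distribution $Q_j$. She accumulates $V=\bigoplus_jf_j(\hat Z_j)$.

Given $K$ and a candidate sequence $\hat z_J$, let $P_j=P(\cdot|\hat z_1,\ldots,\hat z_{j-1},K)$. Let $r_j$ be the rank of $\hat z_j$ when the words are sorted by increasing $E_j(w)/P_j(w)$. Summing harmonic series from the last sub-block to the first gives $\sum_{\hat z_J}\prod_jr_j^{-1}\le\rho^N$. Hence the list
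$$\mathcal L=\Big\{\hat z_J:\ \prod_jr_j\le2^{(1-\delta/2)s}\Big\}$$
has at most $2^{(1-3\delta/8)s}$ members. The estimator looks for a member of $\mathcal L$ whose hash is $V$. A wrong member has this hash with probability $O(2^{-3\delta s/8})$. It remains to show that $\hat Z_J\in\mathcal L$.

Condition on $(K,Z_J)$ and on the exponential variables of the earlier sub-blocks. The minimum $\theta=E_j(\hat Z_j)/Q_j(\hat Z_j)$ is a unit exponential variable independent of $\hat Z_j$. Given $\theta$ and $\hat Z_j=w$, each other $E_j(w')$ equals $\theta Q_j(w')$ plus a unit exponential variable. So $w'$ precedes $w$ with probability at most $\theta Q_j(w)P_j(w')/P_j(w)$. It follows that
$$\mathbb E[r_j\mid\hat Z_j=w]\le1+\frac{Q_j(w)}{P_j(w)},\qquad\text{and hence}\qquad\mathbb E\Big[r_j\frac{P_j(\hat Z_j)}{Q_j(\hat Z_j)}\Big]\le2 .$$
Iterating gives $\mathbb E[2^{-\imath_J}\prod_jr_j]\le2^N\le2^{\delta s/8}$. By Markov's inequality, $\prod_jr_j\le2^{\imath_J+\delta s/4}$ with probability $1-o(1)$.

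Given $(X^n,K)$, the single-letter pairs $(Z_t,\hat Z_t)$ are independent, and changing one of them changes $\imath_J$ by at most $2\gamma$. By the bounded differences inequality, $\imath_J\le c_J+\delta s/4$ with probability $1-o(1)$. When both events occur and $c_J\le(1-\delta)s$, we have $\hat Z_J\in\mathcal L$. ∎

Since $c_J$ is random, the intervals that just fill the wiretapper's memory are also random. Divide time into cells of length $\lfloor\delta s/\gamma\rfloor$, the last possibly shorter. Call a union of consecutive cells a *window* if its length is at most $s/\delta$. There are $O(n/s)$ windows, and each time instant lies in $O(1)$ of them.

Partition $\{1,\ldots,n\}$ greedily into *tiles*. Starting from the left, extend the current tile $J$ cell by cell for as long as it remains a window with $c_J\le(1-\delta)s$, and then start a new tile. Every tile except the last satisfies
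$$s-c_J\le4\gamma\delta|J|.\tag{4}$$
Indeed, either $c_J>(1-2\delta)s$, in which case $|J|\ge s/(2\gamma)$, or $|J|\ge s/(2\delta)$.

Fix a window $J$. Let $\mathcal E_J$ be the event that $J$ is a tile. It is determined by $(X^n,K)$. Let $p>0$ be its probability, and let primes denote quantities conditioned on it. Let $M_J$ be the $k_J$ message bits that the decoder must output during $J$. We need four bounds.

First, $k_J=H(M_J|K)\le pH'(M_J|K)+(1-p)k_J+1$, so
$$pk_J\le pH'(M_J|K)+1.\tag{5}$$

Second, let $B$ be the decoder's state just before $J$. Fano's inequality gives $H(M_J|K,Y_J,B)\le1+\epsilon k_J$. Since $B$ has $m$ bits,
$$pH'(M_J|K)\le pI'(M_J;Y_J|K)+pm+1+\epsilon k_J.\tag{6}$$

Third, the secrecy requirement applies to the wiretapper of Lemma 3 for each value of $\Xi$. So $M_J$ can be coupled, with error probability at most $\epsilon$, to a uniform string independent of $(V,\Xi,K)$. By Fano's inequality, $I(M_J;V,\Xi,K)\le1+\epsilon k_J$, and therefore $pI'(M_J;V,\Xi|K)\le2+\epsilon k_J$. Lemma 3 and Fano's inequality also give $pH'(\hat Z_J|V,\Xi,K)=o(s)$. Thus
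$$pI'(M_J;\hat Z_J|K)\le\epsilon k_J+o(s).\tag{7}$$

Fourth, $\mathbb E'[\imath_J]$ equals $I'(Z_J;\hat Z_J|K)$ plus a conditional divergence between $P'$ and $P$, which is at most $\log(1/p)$. Hence
$$\mathbb E[c_J1_{\mathcal E_J}]\le pI'(Z_J;\hat Z_J|K)+1.\tag{8}$$

Conditioning on $\mathcal E_J$ does not change the channel, so Lemma 2 applies to the primed quantities. Together with (5)–(8), it gives
$$pk_J\le p|J|\bar F+\mathbb E[(m-\kappa c_J)1_{\mathcal E_J}]+2\epsilon k_J+o(s).$$
Sum this over all windows. Since the tiles partition time,
$$k\le n\bar F+\mathbb E\sum_{\text{tiles }J}(m-\kappa c_J)+O(\epsilon k)+o(n).$$
We have $m\le\kappa s+o(s)$, there are $O(n/s)$ tiles, and the last tile contributes $O(s)=o(n)$. By (4), the sum over tiles is at most $4\gamma\delta n+o(n)$. Thus $\limsup k/n\le\bar F+4\gamma\delta$. Letting $\delta\to0$ and taking the infimum over $Q$ proves the converse part.

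## 5 Proof of the Direct Part of Theorem 1

We prove secrecy against a stronger wiretapper, whose final state $V\in\{0,1\}^s$ is an arbitrary randomized function of $Z^n$. Fix $P$, and let
$$\Lambda=\sup_Q\,[I(U;\hat Z|T)-\kappa I(Z;\hat Z|T)]\ge0,$$
so that $\inf_QF_\kappa(P,Q)=\kappa I(T;Y)+I(U;Y|T)-\Lambda$.

We begin with an exponential bound on what a description of $Z^L$ can reveal. Its proof uses the change of measure method (see [23]) and Marton's inequality [24]. The latter implies that a distribution on $L$-tuples, at divergence $\tau$ from a product distribution, can be coupled to it with expected Hamming distance at most $\sqrt{L\tau}$.

**Lemma 4.** *For every $\delta>0$ there is $c>0$ with the following property. If $(T_i,U_i,Z_i)$, $i\le L$, are i.i.d. with distribution $P_{TUZ}$, and $(T^L,U^L)\ominus Z^L\ominus V$, then*
$$\Pr\Big\{\log\frac{P(V|T^L,U^L)}{P(V|T^L)^{1-\kappa}}>L(\Lambda+\delta)\Big\}\le2^{-cL}.$$

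*Proof.* Put $\hat Z_i=(V,Z^{i-1},T^{i-1},T_{i+1}^L)$. Then $(T_i,U_i)\ominus Z_i\ominus\hat Z_i$, and
$$I(V;Z^L|T^L)=\sum_iI(Z_i;\hat Z_i|T_i),\qquad I(V;U^L|T^L)\le\sum_iI(U_i;\hat Z_i|T_i).$$
The inequality holds because, given $(Z^{i-1},T^{i-1})$, the vector $U^{i-1}$ is independent of all the other variables. Since $H(V|T^L)\ge I(V;Z^L|T^L)$, we obtain
$$(1-\kappa)H(V|T^L)-H(V|T^L,U^L)\le L\Lambda.\tag{9}$$

Suppose that the event in the lemma has probability $2^{-\tau}$ with $\tau<cL$. Let $P'$ be the joint distribution conditioned on this event, so that $D(P'\|P)=\tau$. Taking the expectation under $P'$ of the inequality that defines the event gives
$$L(\Lambda+\delta)\le(1-\kappa)H'(V|T^L)-H'(V|T^L,U^L)+\tau.\tag{10}$$

We couple $P'$ to a distribution for which (9) holds, in three steps.

1. Generate from $Z^L$ an i.i.d. $P_Z$ sequence $\tilde Z^L$ at expected Hamming distance at most $\sqrt{L\tau}$.
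2. Given $(V,Z^L)$, and independently of the first step, couple $(T^L,U^L)$ to a sequence with distribution $\prod_iP_{TU|Z}(\cdot|Z_i)$. The average conditional divergence is at most $\tau$, so the expected distance is again at most $\sqrt{L\tau}$.
3. Wherever $\tilde Z_i\ne Z_i$, redraw the $i$-th pair of this sequence from $P_{TU|Z}(\cdot|\tilde Z_i)$. Call the result $(\tilde T^L,\tilde U^L)$.

The triples $(\tilde T_i,\tilde U_i,\tilde Z_i)$ are i.i.d. $P_{TUZ}$, and $(\tilde T^L,\tilde U^L)\ominus\tilde Z^L\ominus V$. So (9) holds for them. Also, $(\tilde T^L,\tilde U^L)$ differs from $(T^L,U^L)$ in an expected fraction at most $2\sqrt c$ of the positions. By Fano's inequality, passing to the new variables changes each conditional entropy in (10) by at most $L\varphi(c)$, where, for small $c$,
$$\varphi(c)=h(2\sqrt c)+2\sqrt c\,\log(|\mathcal T||\mathcal U|).$$
Hence $\delta\le2\varphi(c)+c$, which is false when $c$ is small enough. ∎

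We now describe the code. Let $R$ be rational, with $0<R<\inf_QF_\kappa(P,Q)$. Choose $\delta>0$ and rational $R_1,R_2\ge0$ such that
$$\kappa R_1+R_2\ge R+\Lambda+4\delta,\tag{11}$$
where $R_1<I(T;Y)$ unless $R_1=0$, and $R_2<I(U;Y|T)$ unless $R_2=0$. The transmission consists of $N$ blocks of length $\ell$, where $\ell R$, $\ell R_1$ and $\ell R_2$ are integers. Set
$$s=N=\ell^2,\qquad b=\ell R,\qquad w=\lceil\kappa s/b\rceil .$$
The message consists of $b$-bit strings $M_j$, $w<j\le N$. The key has three independent parts:

- For each block, an independent random superposition codebook. It has $2^{\ell R_1}$ cloud centers drawn from $P_T$, each with $2^{\ell R_2}$ satellites drawn from $P_{U|T}$. The collection of codebooks is denoted by $\mathcal C$.
- Independent binary $b\times\ell(R_1+R_2)$ matrices $G_{j,i}$, for $w<j\le N$ and $0\le i\le w$. Each $G_{j,0}$ is uniform among the matrices of rank $b$, and the others are uniform.
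- Independent uniform $b$-bit strings $\Pi_j$, for $w<j\le N$.

In block $j$, the encoder selects a codeword index $D_j=(D_j',D_j'')$ of $\ell R_1+\ell R_2$ bits and sends the corresponding satellite through $P_{X|U}$. For $j\le w$, the index is uniform. For $j>w$, it is uniform among the solutions of
$$\Sigma_j(D):=\bigoplus_{i=0}^wG_{j,i}D_{j-i}=M_j\oplus\Pi_j.\tag{12}$$

The decoder recovers $D_j$ at the end of block $j$. It outputs $M_j$ using (12), and it updates the partial sums of $\Sigma_{j+1},\ldots,\Sigma_{j+w}$. Its memory is $wb+O(\ell)=\kappa s+o(s)$. The rate tends to $R$, and $n/s=\ell\to\infty$.

Fix a message $\mu$. Since $\Pi_j$ is uniform, the $D_j$ are i.i.d. uniform and independent of $(G,\mathcal C)$. The standard analysis of superposition coding bounds the error probability by $N2^{-\Omega(\ell)}\to0$. Moreover, the distribution of $(D,\mathcal C,V)$ depends neither on $\mu$ nor on $G$, and $\Pi=\Sigma(D)\oplus\mu$. So secrecy follows if
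$$\big\|P_{\Sigma(D),G,\mathcal C,V}-P_{\rm unif}\times P_{G,\mathcal C,V}\big\|\to0\tag{13}$$
uniformly over all wiretappers.

**Lemma 5.** *There is $c'>0$ such that for every non-empty set $\mathcal A$ of blocks, with $L=\ell|\mathcal A|$,*
$$\Pr\big\{P(D_{\mathcal A}|V,\mathcal C)>2^{\kappa s-L(R+2\delta)}\big\}\le3\cdot2^{-c'L}.$$

*Proof.* Condition throughout on the codebooks of the blocks outside $\mathcal A$. Let $(T^L,U^L,Z^L)$ be the transmitted centers, satellites and wiretap outputs in $\mathcal A$. These triples are i.i.d., and $(D_{\mathcal A},\mathcal C)\ominus(T^L,U^L)\ominus Z^L\ominus V$. Dropping the subscript $\mathcal A$, Bayes' rule gives
$$P(D'|V,\mathcal C)=2^{-LR_1}\frac{P(V|D',\mathcal C)}{P(V|\mathcal C)},\qquad P(D''|D',V,\mathcal C)=2^{-LR_2}\frac{P(V|T^L,U^L)}{P(V|D',\mathcal C)}.$$
Raising the first probability to the power $\kappa$ cannot decrease it. Therefore
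$$P(D|V,\mathcal C)\le2^{-L(\kappa R_1+R_2)}\,\frac{P(V|T^L,U^L)}{P(V|D',\mathcal C)^{1-\kappa}\,P(V|\mathcal C)^{\kappa}}.$$
Since $V$ takes $2^s$ values and $T^L$ is a function of $(D',\mathcal C)$, each of the inequalities
$$P(V|\mathcal C)\ge2^{-s-\delta L},\qquad P(V|D',\mathcal C)\ge2^{-\delta L}P(V|T^L)$$
fails with probability at most $2^{-\delta L}$. Substitute them, and apply Lemma 4 and (11). ∎

Let $\mathcal G$ be the event that $P(D_{\mathcal A}|V,\mathcal C)\le2^{\kappa s-\ell|\mathcal A|(R+2\delta)}$ for all non-empty $\mathcal A$. By the union bound,
$$\Pr\{\mathcal G^c\}\le3[(1+2^{-c'\ell})^N-1]\to0 .$$

We finish with a collision calculation, as in the leftover hash lemma [25]. Fix the values of $(V,\mathcal C)$. Let $\pi(d)$ equal $P(d|V,\mathcal C)$ on $\mathcal G$ and zero elsewhere, and let $|\pi|$ be its total mass. Let $\pi_G$ be the image of $\pi$ under the map $\Sigma$, which has $k=(N-w)b$ output bits. Then
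$$2^k\,\mathbb E_G\sum_\sigma\pi_G(\sigma)^2=\sum_{d,\tilde d}\pi(d)\pi(\tilde d)\prod_{j>w}2^b\Pr\{\Sigma_j(d)=\Sigma_j(\tilde d)\}.\tag{14}$$

Let $\mathcal A$ be the set of blocks on which $d$ and $\tilde d$ agree. The $j$-th factor equals $2^b$ if $\{j-w,\ldots,j\}\subseteq\mathcal A$, and it is at most $1$ otherwise. The first case cannot occur when $j$ is one of the $w$ smallest elements of $\mathcal A$. Thus the pairs with $|\mathcal A|\le w$ contribute at most $|\pi|^2$ to (14). Since $\kappa s\le bw$, each set $\mathcal A$ with $|\mathcal A|>w$ contributes at most
$$2^{b(|\mathcal A|-w)}\cdot2^{\kappa s-\ell|\mathcal A|(R+2\delta)}\le2^{-2\delta\ell|\mathcal A|}.$$
Hence (14) is at most $|\pi|^2+\xi$, where $\xi=(1+2^{-2\delta\ell})^N-1\to0$. By the Cauchy–Schwarz inequality,
$$\mathbb E_G\sum_\sigma\big|\pi_G(\sigma)-2^{-k}|\pi|\big|\le\sqrt\xi .$$
Averaging over $(V,\mathcal C)$ bounds the distance in (13) by $\sqrt\xi+\Pr\{\mathcal G^c\}$. This completes the proof of Theorem 1.

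## 6 Proof of Theorem 2

**Part (a).** A wiretapper with $m+1$ bits of memory can simulate $Y^n$ from $Z^n$, run the decoder, and keep its first output bit. This distinguishes two messages with advantage at least $1-2\epsilon$. So no keyless code with $k\ge1$, $s\ge m+1$ and $\epsilon<1/3$ exists.

**Part (b).** We use Blackwell's argument [26] to find a variable that the decoder guesses better than the wiretapper. We then amplify this advantage by repeating a trial that rarely succeeds, in the spirit of [11].

The degraded versions of $P_{Z|X}$ with output alphabet $\mathcal Y$ form a compact convex set that does not contain $P_{Y|X}$. So there is a function $f(x,y)$ such that $\sum_{x,y}f(x,y)W(y|x)$ is strictly larger at $W=P_{Y|X}$ than at any $W$ in this set. By subtracting a function of $x$ and rescaling, we may assume that $\sum_yf(x,y)=0$ and $|f|\le1/|\mathcal Y|$.

Let $X$ be uniform, and generate $A\in\mathcal Y$ from $X$ with $P(A=y|x)=1/|\mathcal Y|+f(x,y)$. A guess of $A$ obtained from $X$ through a channel $W$ is correct with probability
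$$\frac1{|\mathcal Y|}+\frac1{|\mathcal X|}\sum_{x,y}f(x,y)W(y|x).$$
Therefore
$$\beta:=\Pr\{Y=A\}\ >\ \alpha:=\mathbb E\max_yP(A=y|Z).$$

Since the main channel is not degraded, two of its rows differ. The encoder can thus *announce* a bit by repeating one of two letters $t$ times. By counting a suitable output letter, the decoder recovers the bit with error probability $2^{-\Omega(t)}$.

To send the bit $M$, the encoder performs $\nu=\lceil\beta^{-r}\ln(2/\epsilon)\rceil$ independent trials. Each trial has three steps.

1. The encoder draws i.i.d. pairs $(A_i,X_i)$, $i\le r$, sends $X^r$, and remembers $A^r$. The decoder remembers $Y^r$.
2. The encoder announces, one by one, a table of fresh uniform bits $\Theta(u)$, $u\in\mathcal Y^r$. It remembers only $\Theta(A^r)$, and the decoder remembers only $\Theta(Y^r)$.
3. The encoder announces $A^r$ and $\Theta(A^r)\oplus M$. If $Y^r=A^r$, the decoder learns $M$.

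Apart from errors in the announcements, the decoder fails with probability $(1-\beta^r)^\nu\le\epsilon/2$.

For secrecy, let $M$ be uniform. Let $V$, $\tilde V$ and $V^+$ be the wiretapper's states before a trial, after its second step, and at its end. Put $O=(V,Z^r,A^r,\tilde V)$. Since $M\ominus V\ominus(O,\Theta)$,
$$I(M;V^+)\le I(M;O,\Theta(A^r)\oplus M)\le I(M;V)+1-H(\Theta(A^r)|O).$$
Given $(V,Z^r)=(v,z)$, the vector $A^r$ is independent of $(\Theta,\tilde V)$, and the table entries are independent uniform bits. Hence
$$\begin{aligned}1-H(\Theta(A^r)|O)&=\sum_{v,z}P(v,z)\sum_uP(A^r=u|z)\,I(\Theta(u);\tilde V|v,z)\\&\le\sum_{v,z}P(v,z)\,\max_uP(A^r=u|z)\;I(\Theta;\tilde V|v,z)\ \le\ \alpha^rs .\end{aligned}$$
After all trials, $I(M;V_n)\le\nu\alpha^rs$. Since $\alpha<\beta$, this is at most $\epsilon^2/2$ for some $r=O(\log(s/\epsilon))$. By Pinsker's inequality, the distributions of $V_n$ under the two messages are then within distance $\epsilon$.

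The number of announced bits is polynomial in $s/\epsilon$. So $t=O(\log(s/\epsilon))$ makes all announcements correct with probability at least $1-\epsilon/2$. Both parties use $O(r+\log t)$ bits of memory. This proves (b).

**Part (c).** We send a short seed by part (b) and expand it by the extractor method of [7], [8]. We use the following result of Trevisan [27] and Raz, Reingold and Vadhan [28]. For all $N\ge H$ and $\epsilon'>0$, there is a map
$$\mathrm{Ext}:\{0,1\}^N\times\{0,1\}^d\to\{0,1\}^{H-O(d)},\qquad d=O(\log^3(N/\epsilon')),$$
that is linear in its first argument. Its output is within $\epsilon'$ of uniform whenever the first argument has min-entropy at least $H$ and the second is uniform and independent of it.

Take
$$b=\lfloor\kappa s\rfloor,\qquad N=s+b+\lceil\sqrt s\rceil,\qquad\epsilon'=2^{-\log^2s},\qquad H=N-s-\lceil\log^2s\rceil.$$
Then $d=O(\log^6s)$, and for large $s$ we can extract $d+b$ bits.

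The encoder first sends a uniform seed $g_0\in\{0,1\}^d$, bit by bit, using part (b) with $\epsilon=1/s$. It then performs $\lceil s^{2a}\rceil$ rounds. In round $i$, it sends a fresh uniform string $\Theta_i\in\{0,1\}^N$, and both parties compute
$$(g_i,\Pi_i)=\mathrm{Ext}(\Theta_i,g_{i-1})\in\{0,1\}^d\times\{0,1\}^b .$$
The encoder then sends $\Pi_i\oplus M_i$, where $M_i$ consists of the next $b$ message bits. These strings are carried by an ordinary block code of length $\lfloor\sqrt s\rfloor$, rate $R'<C_Y$, and maximal error probability $2^{-\Omega(\sqrt s)}$.

By linearity, the extractor output can be accumulated as $\Theta_i$ arrives, so $m=b+o(s)$. The total error probability tends to zero. The seed occupies a vanishing fraction of the time, so the rate tends to $R'\kappa/(1+2\kappa)$.

It remains to check secrecy. Changing the seed one bit at a time shows that the joint distribution of $g_0$ and the wiretapper's state is within $d/s$ of a product distribution. Suppose that $g_{i-1}$ is uniform and independent of her state at the start of round $i$, and let $\tilde V$ be her state after $\Theta_i$. Then $g_{i-1}$ is independent of $(\Theta_i,\tilde V)$. Given $\tilde V$, the string $\Theta_i$ has min-entropy at least $H$, except with probability $\epsilon'$. So $(g_i,\Pi_i)$ may be replaced by a uniform string independent of $\tilde V$, at a cost of $2\epsilon'$ in total variation.

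After this replacement, $\Pi_i\oplus M_i$ is uniform whatever the message, and $g_i$ is independent of her state at the end of the round. By induction, her final state is within $d/s+2\epsilon'\lceil s^{2a}\rceil\to0$ of a distribution that does not depend on the message. Letting $R'\to C_Y$ proves (c). ∎
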